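\documentclass[11pt,a4paper]{article}
\usepackage[left=26mm,right=26mm,top=23mm,bottom=23mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case #1.}}

\title{The toughness of graphs from association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zhang recently completed the proof that every Kneser graph other than the Petersen graph has toughness $d/b$, where $d$ is the degree and $-b$ is the least eigenvalue. We extend this to all connected noncomplete graphs from association schemes, a class that contains the distance-regular graphs and the vertex- and edge-transitive graphs. If $b\ge3$, then the toughness of such a graph is at least $d/b$, with equality exactly when the Hoffman ratio bound is attained. In that case the tough sets are the complements of the maximum independent sets. The Petersen graph is the only graph in the class that attains the Hoffman bound and has toughness different from $d/b$. The lower bound $d/b$ also holds, with no condition on $b$, when the degree is sufficiently large and for distance-regular graphs of degree at least four.
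\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\alpha(G)$ for the independence number of a graph $G$ and $c(G)$ for its number of components. A \emph{cut} of a connected graph $G$ is a set $S\subseteq V(G)$ with $c(G-S)\ge2$. The \emph{toughness} of a connected noncomplete graph, due to Chv\'atal \cite{Chvatal}, is
\[
 t(G)=\min_{S\text{ a cut}}\frac{|S|}{c(G-S)},
\]
and the cuts that achieve the minimum are the \emph{tough sets}.

Let $G$ be $d$-regular of order $N$, with adjacency matrix $A$ and eigenvalues $d=\theta_1\ge\theta_2\ge\dots\ge\theta_N$. Throughout, $b=-\theta_N$. After work of Brouwer \cite{Brouwer} and Gu \cite{Gu}, Greaves and Zhu \cite{GZ} proved Haemers' toughness conjecture, which for regular graphs reads $t(G)\ge(d-\theta_2)/b$.

The Hoffman ratio bound (see \cite{GM}) is $\alpha(G)\le bN/(d+b)$. When it is attained, the complement of a maximum independent set shows that $t(G)\le d/b$. Brouwer \cite{Brouwer96} expected this to be the true value for many interesting graphs. Cioab\u{a} and Wong \cite{CW} verified this for several families of strongly regular graphs, and asked about Latin square graphs and block graphs of Steiner systems. For the Kneser graph $\KG(n,k)$, the disjointness graph on the $k$-subsets of an $n$-set, we have $d/b=(n-k)/k$. Cioab\u{a} and Wong \cite{CW} treated $k=2$, and Park et al.\ \cite{Park} treated $k=3,4$ and large $n$. Li and Zhang \cite{LZ} settled all remaining cases, which gives the following theorem.

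\begin{theorem}[\cite{CW,LZ,Park}]\label{thm:kneser}
Let $k\ge2$, $n\ge2k+1$ and $(n,k)\ne(5,2)$. Then $t(\KG(n,k))=(n-k)/k$, and the tough sets are the complements of the maximum independent sets.
\end{theorem}

The Petersen graph $\KG(5,2)$ has toughness $4/3<d/b$.

An \emph{association scheme} on a set $V$ is a partition of $V\times V$ into nonempty relations $R_0,\dots,R_r$ with three properties. The relation $R_0$ is the diagonal. The transpose of each relation is again a relation. For all $i,j,h$, the number of $y$ with $(x,y)\in R_i$ and $(y,z)\in R_j$ is the same for all $(x,z)\in R_h$. We do not assume symmetry or commutativity.

A \emph{scheme graph} is a connected noncomplete graph whose ordered edges form $R_1\cup R_1^{\mathsf T}$ in some association scheme. Every noncomplete distance-regular graph is a scheme graph. So is every connected noncomplete vertex- and edge-transitive graph, and in particular $\KG(n,k)$. Our main result is the following.

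\begin{theorem}\label{thm:main}
Let $G$ be a scheme graph with $b\ge3$. Then $t(G)\ge d/b$, with equality if and only if $G$ attains the Hoffman bound. In the case of equality, the tough sets are exactly the complements of the maximum independent sets.
\end{theorem}

The condition $b\ge3$ cannot simply be dropped. Besides the Petersen graph, the dodecahedron is an exception. It has $b=\sqrt5$, and deleting the eight vertices of an inscribed cube leaves six disjoint edges, so $t\le4/3<3/\sqrt5$. For small $b$ we prove the following.

\begin{theorem}\label{thm:small}
There is a constant $d_0$ such that every scheme graph $G$ with $b<3$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $t(G)>d/3$.
\item[\rm(ii)] If $b\le2$ and $G$ is not the Petersen graph, then $t(G)=d/2$.
\item[\rm(iii)] If $b>2$, and either $d\ge d_0$ or $G$ is distance-regular with $d\ge4$, then $t(G)\ge d/b$.
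\end{enumerate}
\end{theorem}

If the Hoffman bound is attained, then $b$ is rational and hence an integer. A scheme graph has $b>1$, and it has $b<2$ only if it is an odd cycle \cite[Corollary 3.12.3]{BCN}. So the two theorems give the next result.

\begin{corollary}\label{cor}
Every scheme graph that attains the Hoffman bound, except the Petersen graph, has toughness $d/b$. Every scheme graph with $d\ge d_0$, and every noncomplete distance-regular graph with $d\ge4$, has toughness at least $d/b$.
\end{corollary}

One case stays open. We do not know whether $t(G)\ge d/b$ for the scheme graphs with $2<b<3$ and $4\le d<d_0$ that are not distance-regular, and our $d_0$ is not explicit.

Regularity alone is not enough for Corollary~\ref{cor}. Let $H$ be a connected $(q+1)$-regular graph, $q\ge2$, with a perfect matching and a $2$-edge cut. Its line graph attains the Hoffman bound and has $d/b=q$, but its toughness is at most $1$.

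Theorem~\ref{thm:main} contains Theorem~\ref{thm:kneser}, because $\KG(n,k)$ has $b=\binom{n-k-1}{k-1}\ge3$ for $(n,k)\neq(5,2)$. The known spectra \cite{BCN,GM} give the further examples below. In each equality case the tough sets are those of Theorem~\ref{thm:main}.
\begin{itemize}
\item The $q$-Kneser graph on the $k$-subspaces of $\mathbb F_q^n$, $n\ge2k\ge4$, has $t=(q^n-q^k)/(q^k-1)$.
\item The Hamming graph $H(n,q)$, $n\ge3$, has $t=q-1$.
\item The Johnson graph $J(n,k)$, $n\ge2k\ge6$, has $t\ge n-k$, with equality if and only if a Steiner system $S(k-1,k,n)$ exists.
\item The graph of a Latin square of order $n\ge3$ has $t\ge n-1$, with equality if and only if the square has a transversal.
\item A noncomplete block graph of an $S(2,k,v)$, $k\ge3$, has $t\ge(v-k)/(k-1)$, with equality if and only if the system has a parallel class.
\end{itemize}

As in \cite{LZ}, we give each component of $G-S$ a weight and show that no weight is too small. The general criterion in \cite{LZ} needs $(d-\theta_2)(b-1)>4(d+b)$, which fails for all Hamming and Johnson graphs. We replace it by an isoperimetric inequality that needs no spectral gap.

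Section~\ref{sec:prelim} collects known results. Section~\ref{sec:lemmas} contains the weight inequality and the isoperimetric inequality. Theorems~\ref{thm:main} and~\ref{thm:small} are proved in Sections~\ref{sec:main} and~\ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a scheme graph on $V$. Write $\Gamma(v)$ for the neighbourhood of $v$, $\Gamma_2(v)$ for the set of vertices at distance two from $v$, and $\partial X$ for the set of edges between $X$ and $V\setminus X$. Put $x_+=\max\{x,0\}$.

The matrices of the relations span an algebra containing $A$. Hence every polynomial in $A$ is constant on each relation. Being symmetric, it is also constant on the edges. In particular, all edges lie in the same number $\lambda$ of triangles and in the same number of $4$-cycles. The distance is constant on each relation, so the number $B_i$ of vertices within distance $i$ of a vertex does not depend on that vertex.

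We use the recent solution of Brouwer's connectivity conjecture. The edge-transitive case is a classical result of Mader and Watkins, and the distance-regular case is due to Brouwer and Koolen; see \cite{LZconn} for the history.

\begin{lemma}[{\cite[Theorem 1]{LZconn}}]\label{lem:kappa}
Every cut of a scheme graph has at least $d$ vertices.
\end{lemma}

Thus, for any cut $S$, each component of $G-S$ has at least $d$ neighbours in $S$. If $B_{i+1}<N$, then the vertices at distance $i+1$ from a given vertex form a cut. Hence
\begin{equation}\label{eq:growth}
 B_0=1,\qquad B_1=d+1,\qquad B_{i+1}\ge\min\{N,B_i+d\}.
\end{equation}
The next lemma combines an observation of Matthews and Sumner \cite{MS} with the Delsarte clique bound.

\begin{lemma}\label{lem:basic}
Let $G$ be a scheme graph. If $G$ has no induced $K_{1,3}$, then $t(G)=d/2$. In any case, every clique of $G$ has at most $1+d/b$ vertices.
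\end{lemma}

\begin{proof}
The cut $\Gamma(v)$ gives $t(G)\le d/2$. If there is no induced $K_{1,3}$, then each vertex of a cut $S$ has neighbours in at most two components, so $2|S|\ge d\,c(G-S)$.

The orthogonal projection $P$ onto the eigenspace of $-b$ is a polynomial in $A$. Its diagonal entries equal some $p>0$, and $AP=-bP$ shows that its entries on edges equal $-bp/d$. Summing its entries over a clique of order $j$ gives $jp\,(1-(j-1)b/d)\ge0$.
\end{proof}

The remaining results of this section are needed only for Theorem~\ref{thm:small}(ii) and (iii).

\begin{lemma}[{\cite[Corollary 3.12.3, Theorem 3.12.4]{BCN}}]\label{lem:two}
Let $G$ be a connected noncomplete regular graph with $b\le2$ whose edges all lie in the same number of triangles. Then $G$ is a line graph, a cocktail party graph, or one of the strongly regular graphs of Petersen, Clebsch, Schl\"afli, Chang and Shrikhande.
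\end{lemma}

A geometric distance-regular graph has integral $b$. So the classification of Koolen, Yu, Liang, Choi and Markowsky has the following consequence.

\begin{lemma}[{\cite[Theorem 1.1]{KYLCM}}]\label{lem:drg}
A distance-regular graph with diameter at least $3$, $d\ge4$ and $2<b<3$ is the icosahedron or has intersection array $\{7,4,1;1,2,7\}$ or $\{8,6,1;1,1,8\}$.
\end{lemma}

\begin{lemma}[\cite{Mo}]\label{lem:mohar}
In a regular graph, $|\partial X|\ge(d-\theta_2)|X|(N-|X|)/N$ for every vertex set $X$.
\end{lemma}

\begin{lemma}\label{lem:large}
There is a constant $M$ such that every connected noncomplete regular graph has the following properties.
\begin{enumerate}
\item[\rm(i)] {\rm(Hoffman \cite{Hoff77})} If $b\le2.4$ and $d\ge M$, then $b\le2$.
\item[\rm(ii)] {\rm(Yang and Koolen \cite[Proposition 1.3]{YK})} If $b\le3$ and any two vertices at distance two have at least $M$ common neighbours, then the diameter is $2$ and $|\Gamma_2(v)|\le27$ for all $v$.
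\end{enumerate}
\end{lemma}

\section{Lemmas on the components of a cut}\label{sec:lemmas}

Let $S$ be a cut of a connected $d$-regular graph $G$, and fix a real number $\beta\ge b$. Put $\tau=d/\beta$. For a component $C$ of $G-S$, let $a(C)=d-|\partial C|/|C|$ be its average degree, and define its \emph{weight} by
\[
 W(C)=\frac{|\partial C|}{\beta+\min\{a(C),d-1\}}.
\]
A singleton has weight $\tau$. In general,
\begin{equation}\label{eq:goal}
 W(C)\ge\tau\quad\Longleftrightarrow\quad|\partial C|\ge d+\tau\min\{a(C),d-1\},
\end{equation}
and equality on one side is equivalent to equality on the other.

For $\beta=b$ and without the truncation at $d-1$, the following inequality is due to Greaves and Zhu \cite{GZ}, in the form used in \cite{LZ}. We adapt the proof from \cite{LZ} and record the case of equality.

\begin{lemma}\label{lem:weight}
We have $|S|\ge\sum_C W(C)$, where $C$ runs over the components of $G-S$. If equality holds, then $\beta=b$, every component is regular, and
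\begin{equation}\label{eq:unit}
 \sum_C\frac{|\Gamma(v)\cap C|}{b+a(C)}=1\qquad\text{for every }v\in S.
\end{equation}
\end{lemma}

\begin{proof}
If $a(C)\le d-1$, put $T_C=C$. Otherwise let $T_C$ be the set of vertices of $C$ with a neighbour in $S$. Let $a'_C$ be the average degree of the subgraph induced by $T_C$, and put $h_C=|\partial C|/(|T_C|(\beta+a'_C))$. Let $\mathbf y$ be the vector that equals $1$ on $S$, $-h_C$ on $T_C$, and $0$ elsewhere. The set $S$ spans $\frac12(d|S|-\sum_C|\partial C|)$ edges, so
\[
 0\le\mathbf y^{\mathsf T}(A+\beta I)\mathbf y=(d+\beta)|S|-\sum_C|\partial C|\,(1+h_C).
\]

If $a(C)\le d-1$, then $1+h_C=(d+\beta)/(\beta+a(C))$. If $a(C)>d-1$, then $|T_C|\le|\partial C|<|C|$. Each vertex of $T_C$ then has at most $d-1$ neighbours in $C$, and some edge joins $T_C$ to $C\setminus T_C$. Hence $a'_C<d-1$ and $1+h_C>(d+\beta)/(\beta+d-1)$. This proves the inequality.

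In the case of equality, $a(C)\le d-1$ for all $C$, and $(A+\beta I)\mathbf y=0$. Hence $\beta=b$. At a vertex of $C$, this equation determines the number of its neighbours in $S$, so $C$ is regular. At a vertex $v\in S$, it reads $d+b=\sum_C(1+h_C)|\Gamma(v)\cap C|$, which is \eqref{eq:unit}.
\end{proof}

The next lemma is an inequality of Coulhon--Saloff-Coste type \cite{CSC}. For groups, refinements that use an average distance appear in \cite{PS}. A bound in terms of the diameter for symmetric relations of schemes is in \cite[Proposition 2.8]{PyS}. Averaging over the relations is also the basic step of \cite{LZconn}.

\begin{lemma}\label{lem:iso}
Let $G$ be a scheme graph, let $X$ be a set of $m\ge1$ vertices, and let $L$ be a real number with $m<L\le N$. Then
\[
 |\partial X|\ \ge\ \frac{d\,m(L-m)}{\sum_{i\ge0}(L-B_i)_+}.
\]
\end{lemma}

\begin{proof}
For $(x,y)\in R_i$, let $\varepsilon(x,y)$ be the proportion of pairs of $R_i$ that lie in $X\times(V\setminus X)$.

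We first show that $\varepsilon(x,z)\le\varepsilon(x,y)+\varepsilon(y,z)$. Choose $(x',y',z')$ uniformly among the triples for which $(x',y')$, $(y',z')$, $(x',z')$ lie in the same relations as $(x,y)$, $(y,z)$, $(x,z)$, respectively. By the scheme axioms, each of the three random pairs is uniform in its relation. If $(x',z')$ lies in $X\times(V\setminus X)$, then so does $(x',y')$ or $(y',z')$. The inequality follows.

The digraph $R_1$ has equal in- and outdegrees, so as many of its arcs leave $X$ as enter $X$. Hence $\varepsilon$ takes the same value on $R_1$ and $R_1^{\mathsf T}$, namely $|\partial X|/(Nd)$. Therefore
\[
 \varepsilon(x,y)\le\frac{|\partial X|}{Nd}\,\dist(x,y).
\]

Choose $p(x,y)\in[0,1]$, depending only on $\dist(x,y)$, such that $\sum_{y:\,\dist(x,y)\le i}p(x,y)=\min\{L,B_i\}$ for all $i$. For each $x$,
\[
 \sum_yp(x,y)=L,\qquad \sum_yp(x,y)\dist(x,y)=\sum_{i\ge0}(L-B_i)_+.
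\]
Since $p$ is constant on each relation,
\[
 m(L-m)\le\sum_{x\in X,\,y\notin X}p(x,y)=\sum_{x,y\in V}p(x,y)\varepsilon(x,y)\le\frac{|\partial X|}{d}\sum_{i\ge0}(L-B_i)_+.\qedhere
\]
\end{proof}

For every real $z$ we have
\begin{equation}\label{eq:sum}
 \sum_{i\ge0}(z-id)_+\le\frac{(z+d/2)^2}{2d},
\end{equation}
because the left side equals $j(z+d/2)-dj^2/2$ when it has $j$ positive terms. Define
\[
 \Phi(x)=\frac{8d^2x^2}{(4x+d-2)^2}.
\]
For $d\ge3$ this function is increasing for $x>0$ and concave for $x\ge d/8$.

\begin{lemma}\label{lem:phi}
Let $X$ be a set of $m\ge1$ vertices in a scheme graph. If $N\ge2m$, then $|\partial X|\ge\Phi(m)$. If $N\ge2m+d/2-1$, then $|\partial X|\ge d^2m/(2m+d-2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth} and \eqref{eq:sum}, $\sum_i(L-B_i)_+\le(L-1+d/2)^2/(2d)$ for $L\le N$. Apply Lemma~\ref{lem:iso} with $L=2m$ and with $L=2m+d/2-1$.
\end{proof}

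\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $G$ is a scheme graph and $S$ is a cut. We put $s=|S|$, $c=c(G-S)$, $\tau=s/c$ and $\beta=d/\tau$, and we assume that
\begin{equation}\label{eq:assume}
 \beta\ge\max\{b,3\}.
\end{equation}
Weights are taken with respect to this $\beta$. Our aim is to show that all components of $G-S$ are singletons.

By Lemma~\ref{lem:kappa}, $s\ge d$, and so $c=\beta s/d\ge\beta\ge3$. Call a component $C$ \emph{large} if $|C|>N/2$. When $C$ is understood, we write
\[
 e=|\partial C|,\qquad a=a(C),\qquad m=\min\{|C|,N-|C|\}.
\]
Then $e\equiv dm\pmod2$. Also, by Lemma~\ref{lem:phi} and by counting the vertices outside $C$,
\[
 e\ge\Phi(m),\qquad N-|C|\ge s+c-1\ge d+2.
\]

\begin{lemma}\label{lem:key}
Let $d\ge4$, and let $C$ be a component with $|C|\ge2$. Then $W(C)\ge\tau$. If equality holds, then $\beta=3$ and one of the following occurs.
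\begin{enumerate}
\item[\rm(a)] $d=6$, and $(|C|,a)$ is $(4,3)$ or $(7,4)$.
\item[\rm(b)] $e=d(d+2)/3$ and $a\ge d-1$. Moreover, either $d\in\{4,6\}$, or $7\le d\le11$ and $C$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\tau\le d/3$ and $a=d-e/|C|$, each of the two inequalities
\begin{align}
 e&\ge\frac{d(d+3)|C|}{3|C|+d},\label{eq:A}\\
 e&\ge\frac{d(d+2)}3\label{eq:B}
\end{align}
implies $W(C)\ge\tau$ by \eqref{eq:goal}. If one of them holds and $W(C)=\tau$, then it holds with equality and $\beta=3$. In the case of \eqref{eq:B}, we then also have $a\ge d-1$.

\case{1} $d\ge7$ and $C$ is not large.

We show that \eqref{eq:A} holds strictly. Here $m=|C|$. If $m\le d/2+3$, then $N\ge m+d+2\ge2m+d/2-1$. So $e\ge d^2m/(2m+d-2)$ by Lemma~\ref{lem:phi}. This suffices, because
\begin{equation}\label{eq:dsix}
 d(3m+d)-(d+3)(2m+d-2)=(d-6)(m-1).
\end{equation}
If $m>d/2+3$, we use $e\ge\Phi(m)$ and the identity
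\[
 8dm(3m+d)-(d+3)(4m+d-2)^2=8(d-6)m(m-1)-(d+3)(d-2)^2.
\]
The right side is positive, since $8m(m-1)>2(d+6)(d+4)$ and $2(d-6)(d+6)\ge(d-2)^2$.

\case{2} $d\ge7$ and $C$ is large.

We first claim that
\begin{equation}\label{eq:m}
 m\ge\max\{d+3,\ 4\tau+3\}.
\end{equation}
If $c\ge4$, this follows from $m\ge s+3$, $s\ge d$ and $s=c\tau$. So let $c=3$. Then $\beta=3$ and $s=d$, and every vertex of $S$ has a neighbour in every component. Let $C_1,C_2$ be the other two components, with $j=|C_1|\ge|C_2|$.

Suppose that $j=1$. Then the vertices of $C_1$ and $C_2$ are twins, that is, they have the same neighbourhood. Two vertices $x,y$ are twins exactly when $(A^2)_{xy}=d$, so all twin classes have the same size $r\ge2$. Contracting the classes gives a connected regular graph $G'$ with least eigenvalue $-b/r$. It is not complete, since the vertices of $C$ are neither twins nor neighbours of the vertex of $C_1$. Take an induced path $xyz$ in $G'$. By regularity, $z$ has a neighbour that is neither equal nor adjacent to $y$. So $G'$ contains an induced $4$-vertex path or $4$-cycle. By interlacing, $b\ge2\cdot\frac{1+\sqrt5}2>3$, contrary to \eqref{eq:assume}.

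Thus $j\ge2$. The neighbourhoods of the two ends of an edge of $C_1$ cover $2d-\lambda$ vertices of $C_1\cup S$, so $\lambda\ge d-j$. A vertex $v\in S$ has neighbours $u_1\in C_1$ and $u_2\in C_2$, and it has $\lambda$ further neighbours in common with $u_1$. None of these lies in $C$. So $v$ has at most $d-\lambda-2\le j-2$ neighbours in $C$. It follows that $e\le d(j-2)$, and hence
\[
 m\ge d+j+1\ge d+3+e/d.
\]
Now $e\ge\Phi(d)>d^2/4$ gives $m>5d/4$. Then $e\ge\Phi(5d/4)>d^2/3$ gives $m>4d/3+3$. This proves \eqref{eq:m}.

Consider the function
\[
 g(x)=\Phi(x)-d-\frac{(d-1)(x-3)}4,
\]
which is concave for $x\ge d+3$. We have $g(d+3)>0$, since this is equivalent to $7d^2-4d-100>0$. Suppose that $g(x)>0$ for some $x\ge m$. Then $g(m)>0$, and \eqref{eq:m} gives $e\ge\Phi(m)>d+(d-1)\tau$. So $W(C)>\tau$.

For $d\ge12$, take $x=4d/3+3$. The inequality $g(x)>0$ says that $\Phi(x)>d(d+2)/3$. It is equivalent to $23d^3-134d^2-1236d-1800>0$, which is true for $d\ge12$. So $W(C)>\tau$ if $m\le x$. If $m>x$, then \eqref{eq:B} holds strictly.

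For $7\le d\le11$, take $x$ from the following table.
\[
\begin{array}{c|ccccc}
 d&7&8&9&10&11\\ \hline
 x&11&13&14&15&16\\
 \text{lower bound for }\Phi(x)&19.7&25.7&32&38.9&46.5\\
 d+(d-1)(x-3)/4&19&25.5&31&37&43.5\\
 \lceil\Phi(x+1)\rceil&21&27&33&40&48\\
 d(d+2)/3&21&80/3&33&40&143/3
\end{array}
\]
In each column $g(x)>0$, so $W(C)>\tau$ if $m\le x$. If $m\ge x+1$, then the last two rows give \eqref{eq:B}.

\case{3} $d=6$.

Here $e$ is even. If $m\ge8$, then $e\ge\Phi(8)>14$, so \eqref{eq:B} holds. If $m\le7$, then $C$ is not large and \eqref{eq:A} reads $e\ge18m/(m+2)$. For $m\le6$, this follows from \eqref{eq:dsix} as in Case 1. For $m=7$, it follows from $\Phi(7)>13$. Among $2\le m\le7$, the number $18m/(m+2)$ is an even integer only for $m=4$ and $m=7$. So equality leads to (a).

\medskip
In the last two cases $G$ is triangle-free. Otherwise every neighbourhood would induce a regular graph of positive degree on at most five vertices. Then $G$ would have no induced $K_{1,3}$, and Lemma~\ref{lem:basic} would give $\tau\ge d/2$.

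\case{4} $d=5$.

We show that $W(C)>\tau$. If $m\le6$, then $C$ is not large, and Mantel's theorem gives $a\le m/2$. Hence
\[
 e\ge m(5-m/2)>5+5m/6\ge5+\tau a.
\]
Let $m\ge7$, so that $e\ge\Phi(7)>10$. If $e\ge12$, then \eqref{eq:B} holds strictly. If $\beta>10/3$, then $e\ge11>5+4\tau$. It remains to rule out $e=11$ with $b\le\beta\le10/3$. In this situation $m\in\{7,9,11\}$, since $m$ is odd and $\Phi(12)>11$.

Suppose that $B_2\le12$. Two neighbours of a vertex $v$ have their neighbourhoods inside $\{v\}\cup\Gamma_2(v)$, a set of at most seven vertices. So any two vertices at distance two have at least three common neighbours. For an edge $uv$, the set $\Gamma(u)\cup\Gamma(v)$ then induces a bipartite graph with $10$ vertices and at least $5+4\cdot3=17$ edges. By interlacing, $b\ge17/5>10/3$, a contradiction.

Hence $B_2\ge13$. By \eqref{eq:growth}, $B_3\ge\min\{N,18\}$ and $B_4\ge\min\{N,23\}$. For $m=7,9,11$, Lemma~\ref{lem:iso} with $L=2m$ gives $e\ge245/22$, $e\ge405/34$ and $e\ge605/50$, respectively. All three bounds exceed $11$, a contradiction.

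\case{5} $d=4$.

If $m\ge4$, then $e$ is even and $e\ge\Phi(4)>6$, so \eqref{eq:B} holds. If $m\le3$, then $C$ is a path with $(|C|,e)=(2,6)$ or $(3,8)$, and \eqref{eq:A} holds strictly.
\end{proof}

\begin{lemma}\label{lem:single}
Under the assumption \eqref{eq:assume}, every component of $G-S$ is a singleton.
\end{lemma}

\begin{proof}
First let $d\le3$. We have $ds\ge\sum_C|\partial C|\ge dc$ and $\tau\le d/3$. So $d=3$, and $|\partial C|=3$ for every component $C$. Since $\Phi(2)=32/9>3$, every component is a singleton.

Now let $d\ge4$, and suppose that some component is not a singleton. By Lemmas~\ref{lem:weight} and~\ref{lem:key},
\[
 s\ge\sum_CW(C)\ge c\tau=s.
\]
So equality holds throughout. Thus $b=\beta=3$, all components are regular, and \eqref{eq:unit} holds. Every component other than a singleton is of type (a) or (b) in Lemma~\ref{lem:key}. A component of type (b) is $(d-1)$-regular and has $d(d+2)/3$ vertices.

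Consider type (a), where $d=6$. The component $K_4$ violates Lemma~\ref{lem:basic}. So the denominators in \eqref{eq:unit} lie in $\{3,7,8\}$. It follows that the number of neighbours of a vertex $v\in S$ in components with $a(C)=4$ is divisible by $7$. As $v$ has only six neighbours, type (a) does not occur.

Let $C$ be of type (b), and let $v\in S$ have a neighbour in $C$. Suppose that $v$ has $n_1$ neighbours in singletons and $n_2$ neighbours in components of type (b). Then
\begin{equation}\label{eq:n}
 \frac{n_1}3+\frac{n_2}{d+2}=1,\qquad n_2\ge1,\qquad n_1+n_2\le d.
\end{equation}
This forces $3\mid d+2$, since otherwise $d+2$ would divide $n_2$. So $d\in\{4,7,10\}$.

\case{1} $d\in\{7,10\}$.

Here $C$ is large, and all other components are singletons. Since $s=cd/3$, we have $3\mid c$. The possibility $c=3$ with two singletons was excluded in Case 2 of Lemma~\ref{lem:key}. So $c\ge6$ and $m\ge2d+5$. But $\Phi(19)>21$ for $d=7$, and $\Phi(25)>40$ for $d=10$. This contradicts $e=d(d+2)/3$.

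\case{2} $d=4$.

Now $C$ is a triangle-free cubic graph on eight vertices, and \eqref{eq:n} gives $n_1=n_2=2$. In particular, no vertex of $S$ with a neighbour in $C$ has a neighbour in $S$. Let $q$ be the number of $4$-cycles of $G$ through an edge.

Consider a $4$-cycle $vuu'u''$ with $v\in S$ and $u\in C$. Since $v$ is the only neighbour of $u$ outside $C$, we have $u'\in C$. Since $u''\notin S$, also $u''\in C$. Given the edge $vu$, there is at most one choice for $u''$, because $n_2=2$, and there are at most three choices for $u'$. Hence $q\le3$.

Let $f$ be the number of $4$-cycles inside $C$, and let $f'$ be the number of other $4$-cycles that meet $C$. Each of the latter has two edges in $\partial C$ and two edges in $C$. Counting over the $8$ edges of $\partial C$ and the $12$ edges of $C$ gives $8q=2f'$ and $12q=4f+2f'$. So $f=q\le3$.

On the other hand, $C$ has $24$ paths of length two, and their ends lie among its $16$ nonadjacent pairs. If $\nu$ denotes the number of common neighbours in $C$ of such a pair, then
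\[
 2f=\sum\binom\nu2\ge\sum(\nu-1)=24-16=8.
\]
This contradicts $f\le3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:small}{\rm(i)}]
Let $S$ be a cut that satisfies \eqref{eq:assume}. By Lemma~\ref{lem:single}, $V\setminus S$ is independent. Since $N=s+c=c(1+d/\beta)$, the Hoffman bound gives
\[
 \frac{\beta N}{d+\beta}=c\le\alpha(G)\le\frac{bN}{d+b}.
\]
As $\beta\ge b$, it follows that $\beta=b$ and $c=\alpha(G)=bN/(d+b)$.

If $b<3$, then no cut satisfies \eqref{eq:assume}, so $t(G)>d/3$. If $b\ge3$, then every cut has ratio at least $d/b$. Moreover, a cut of ratio $d/b$ is the complement of an independent set attaining the Hoffman bound. Conversely, the complement of such a set is a cut of ratio $d/b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

Part (i) was proved above. Graphs with no induced $K_{1,3}$ are covered by Lemma~\ref{lem:basic}. They include line graphs, cocktail party graphs and the icosahedron. By Lemma~\ref{lem:two}, we may therefore assume that $2\le b<3$. Since $t(G)\le d/2$ always holds, it suffices in both remaining parts to prove $t(G)\ge d/b$.

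Suppose that some cut $S$ has $\tau=s/c<d/b$, where $s=|S|$ and $c=c(G-S)$. Put $\beta=d/\tau>b$. Then $c\ge\beta>2$. The inequality in Lemma~\ref{lem:weight} is strict, so some component $C$ has $W(C)<\tau$. With $e$, $a$ and $m$ as in Section~\ref{sec:main}, this means that
\begin{equation}\label{eq:light}
 e<d+\tau\min\{a,d-1\}.
\end{equation}
If $|C|=j$, then $a\le j-1$ and $e\ge j(d-j+1)$. So $e-d-\tau a\ge(j-1)(d-\tau-j)$, and \eqref{eq:light} gives
\begin{equation}\label{eq:big}
 |C|>d-\tau>d/2.
\end{equation}
If $G$ is strongly regular with parameters $(N,d,\lambda,\mu)$, choose vertices in two other components. Their closed neighbourhoods avoid $C$, so
\begin{equation}\label{eq:srg}
 |C|\le N-2d-2+\mu.
\end{equation}

\case{1} $b=2$ and $G$ is not the Petersen graph.

By Lemma~\ref{lem:two}, it remains to treat the Clebsch, Schl\"afli, Chang and Shrikhande graphs. Their parameters are $(16,10,6,6)$, $(27,16,10,8)$, $(28,12,6,4)$ and $(16,6,2,2)$. The right side of \eqref{eq:srg} is $0$, $1$, $6$ and $4$, respectively. By \eqref{eq:big}, $G$ is the Shrikhande graph and $|C|=4$. This graph contains no $K_4$, so $a\le5/2$ and $e\ge14>6+3\cdot\frac52$. This contradicts \eqref{eq:light}.

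\case{2} $2<b<3$, and $G$ is distance-regular with $d\ge4$.

If $G$ is strongly regular, then it is a conference graph, because $b$ is irrational. Thus $N=2d+1$ and $\mu=d/2$, and \eqref{eq:srg} contradicts \eqref{eq:big}.

Otherwise $G$ has one of the two intersection arrays in Lemma~\ref{lem:drg}. Then $(d,N)=(7,24)$ or $(8,63)$, and $\theta_2=b=\sqrt d$. So $\tau<\sqrt d$ and $d-\sqrt d<|C|\le N-d-2$. Lemma~\ref{lem:mohar} now gives the following bounds.
\begin{itemize}
\item If $d=8$, then $6\le|C|\le53$ and $e>28>8+7\sqrt8$.
\item If $d=7$ and $8\le|C|\le15$, then $e>23>7+6\sqrt7$.
\item If $d=7$ and $5\le|C|\le7$, then $a<4$ and $e\ge18>7+4\sqrt7$.
\end{itemize}
Each of them contradicts \eqref{eq:light}.

\case{3} $2<b<3$ and $d$ is sufficiently large.

By Lemma~\ref{lem:large}(i), $b>2.4$. So $\tau<5d/12$, and $|C|>7d/12$ by \eqref{eq:big}. A vertex of another component therefore has more than $27$ non-neighbours. By Lemma~\ref{lem:large}(ii), some two vertices at distance two have fewer than $M$ common neighbours. Each of them has $\lambda$ neighbours in the neighbourhood of a common neighbour, so $2\lambda-M\le d$. Put $u=d-3-\lambda$. Then $u\ge d/2-O(1)$ and $\lambda\le u+O(1)$.

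We show that $B_2\ge2.9d$. Fix a vertex $v$, and put $Q=\sum_{z\in\Gamma_2(v)}(A^2)_{vz}^2$. The matrix $K=(A+3I)(dI-A)$ is positive semidefinite. From $(A^2)_{vv}=d$, $(A^3)_{vv}=d\lambda$ and $(A^4)_{vv}=d^2+d\lambda^2+Q$ we get
\[
 K_{vv}=2d,\qquad(AK)_{vv}=du,\qquad(AKA)_{vv}=2d^2+d\lambda u-Q.
\]
The Cauchy--Schwarz inequality $(AK)_{vv}^2\le K_{vv}(AKA)_{vv}$ yields
\[
 Q\le2d^2+du(\lambda-u/2)\le du^2/2+O(d^2).
\]
Since $\sum_{z\in\Gamma_2(v)}(A^2)_{vz}=d(u+2)$, we obtain $|\Gamma_2(v)|\ge d^2u^2/Q\ge(2-o(1))d$. Hence $B_2\ge2.9d$.

Write $m=xd$. If $x\le1.45$, then Lemma~\ref{lem:iso} with $L=2.9d$ gives
\begin{equation}\label{eq:x}
 e\ge\frac{x(2.9-x)}{4.8}\,d^2.
\end{equation}
If $x\ge1.45$, take $L=2m$. By \eqref{eq:growth} and \eqref{eq:sum},
\[
 \sum_{i\ge0}(L-B_i)_+\le4m-d+\frac{(2m-2.4d)^2}{2d}=d\,(2x^2-0.8x+1.88),
\]
and so $e\ge d^2x^2/(2x^2-0.8x+1.88)>0.42d^2$. Together with \eqref{eq:x}, this shows that $e>0.42d^2>d+\tau d$ whenever $x\ge1.25$, contrary to \eqref{eq:light}. So $x<1.25$.

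If $C$ is large, then $m\ge s\ge\max\{d,3\tau\}$, and \eqref{eq:x} gives $e>0.34dm>d+\tau d$. If $C$ is not large, then $x>7/12$ and $a=d-e/m\le d(1.9+x)/4.8$. Hence
\[
 e-\tau a\ge\frac{d^2}{4.8}\Bigl(x(2.9-x)-\frac5{12}(1.9+x)\Bigr)>0.06d^2>d.
\]
For the middle inequality, the expression is concave in $x$, so it is enough to check $x=7/12$ and $x=1.25$. Both possibilities contradict \eqref{eq:light}, and Theorem~\ref{thm:small} is proved.\qed

\begin{thebibliography}{99}
\small\raggedright
\setlength{\itemsep}{2pt}

\bibitem{Brouwer} A. E. Brouwer, Toughness and spectrum of a graph, \emph{Linear Algebra Appl.} \textbf{226--228} (1995), 267--271.

\bibitem{Brouwer96} A. E. Brouwer, Spectrum and connectivity of graphs, \emph{CWI Quart.} \textbf{9} (1996), 37--40.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen and A. Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem{Chvatal} V. Chv\'atal, Tough graphs and Hamiltonian circuits, \emph{Discrete Math.} \textbf{5} (1973), 215--228.

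\bibitem{CW} S. M. Cioab\u{a} and W. Wong, The spectrum and toughness of regular graphs, \emph{Discrete Appl. Math.} \textbf{176} (2014), 43--52.

\bibitem{CSC} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoamericana} \textbf{9} (1993), 293--314.

\bibitem{GM} C. Godsil and K. Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.

\bibitem{GZ} G. Greaves and H. Zhu, A proof of Haemers' toughness conjecture, arXiv:2605.15738.

\bibitem{Gu} X. Gu, A proof of Brouwer's toughness conjecture, \emph{SIAM J. Discrete Math.} \textbf{35} (2021), 948--952.

\bibitem{Hoff77} A. J. Hoffman, On graphs whose least eigenvalue exceeds $-1-\sqrt2$, \emph{Linear Algebra Appl.} \textbf{16} (1977), 153--165.

\bibitem{KYLCM} J. H. Koolen, K. Yu, X. Liang, H. Choi and G. Markowsky, Non-geometric distance-regular graphs of diameter at least $3$ with smallest eigenvalue at least $-3$, arXiv:2311.09001.

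\bibitem{LZ} G. Li and W. Zhang, A proof of the toughness conjecture for Kneser graphs, arXiv:2611.32376.

\bibitem{LZconn} G. Li and W. Zhang, Brouwer's conjecture on the vertex connectivity of graphs from association schemes, arXiv:2612.46606.

\bibitem{MS} M. M. Matthews and D. P. Sumner, Hamiltonian results in $K_{1,3}$-free graphs, \emph{J. Graph Theory} \textbf{8} (1984), 139--146.

\bibitem{Mo} B. Mohar, Some applications of Laplace eigenvalues of graphs, in: \emph{Graph Symmetry}, Springer, 1997, 225--275.

\bibitem{Park} D. Park, A. Ostuni, N. Hayes, A. Banerjee, T. Wakhare, W. Wong and S. Cioab\u{a}, The toughness of Kneser graphs, \emph{Discrete Math.} \textbf{344} (2021), 112484.

\bibitem{PS} C. Pittet and B. Stankov, Coulhon Saloff-Coste isoperimetric inequalities for finitely generated groups, arXiv:2211.03227.

\bibitem{PyS} L. Pyber and S. V. Skresanov, On the automorphism group of a distance-regular graph, arXiv:2312.00383.

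\bibitem{YK} J. Y. Yang and J. H. Koolen, On the order of regular graphs with fixed second largest eigenvalue, arXiv:1809.01888.

\end{thebibliography}
\end{document}
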